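\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\normalfont(\roman*)}, itemsep=0em}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathscr F}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Id}{\operatorname{Id}}
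\newcommand{\supp}{\operatorname{supp}}

\title{Singular minimisers and failure of partial regularity for vectorial obstacle problems with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that minimisers of $\F(u)=\int_\Omega F(\D u)\dd x$ under the row-wise constraint $u\geq\psi$ may be singular even if $F$ is a positive definite quadratic form with constant coefficients and $\psi=0$. For $n\geq2$ and every non-integer $\gamma\in(2-\frac n2,2)$ we construct such a minimiser that is homogeneous of degree $\gamma$. Hence minimisers need not be $C^{1,1}$ if $n\geq 2$, Lipschitz if $n\geq3$, or bounded if $n\geq5$. With a smooth obstacle and zero boundary values, the singular set may contain any given compact nowhere dense set, so partial regularity fails as well. Both results are optimal: minimisers always lie in $W^{2,2+\e}_{\rm loc}$ and are smooth on a dense open set.
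\end{abstract}

\section{Introduction and results}
This paper concerns the regularity of solutions to the obstacle problem for maps $u\colon\Omega\to\R^N$, where $\Omega\subset\R^n$ is a bounded domain and $n\geq 2$. For a boundary datum $g$ and an obstacle $\psi$ the problem reads
\begin{align}\label{P}
\min_{u\in K^\psi_g(\Omega)}\F(u),\qquad \F(u)=\int_\Omega F(\D u)\dd x,\tag{P}
\end{align}
with the admissible class
\[
K^\psi_g(\Omega)=\{u\in g+W^{1,2}_0(\Omega,\R^N)\colon u_j\geq\psi_j\text{ a.e. in }\Omega\text{ for }j=1,\dots,N\}.
\]
We abbreviate the constraint to $u\geq\psi$. Our question is whether a smooth obstacle can, by itself, destroy regularity. We therefore make the strongest reasonable assumption on the integrand:
\begin{align}\label{H}
F(z)=\tfrac12\A z\cdot z,\qquad \A\colon\R^{N\times n}\to\R^{N\times n}\text{ linear, symmetric and positive definite}.\tag{H}
\end{align}
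The Euler--Lagrange operator $Lu=-\operatorname{div}(\A\D u)$ then has constant coefficients, and unconstrained minimisers are real analytic.

\begin{definition}
A map $u\in K^\psi_g(\Omega)$ is a \textbf{minimiser} of \eqref{P} if $\F(u)\leq\F(v)$ for every $v\in K_g^\psi(\Omega)$. Its \textbf{singular set} consists of the points of $\Omega$ having no neighbourhood in which $u$ is of class $C^{1,1}$.
\end{definition}

If $N=1$ and $\psi$ is smooth, the singular set is empty \cite{Frehse,BK}, and this fact is the starting point for the study of the free boundary \cite{Caffarelli}. For $N>1$, difference quotients still give square integrable second derivatives; see \cite{Uraltseva} for a survey of the classical theory. The same technique gives higher integrability and differentiability for obstacle problems with $(p,q)$-growth, locally in \cite{DeFilippis} and up to the boundary in the paper of Koch \cite{Koch}. The latter treats the row-wise constraint of \eqref{P} and draws attention to the distance between the vectorial theory and the scalar quadratic one. It prompted the present work.

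The pointwise results for systems that we know of use additional structure. They concern diagonal principal parts \cite{HW,DF,FGKS}, integrands depending on the modulus of the gradient \cite{Fuchs,DNP}, equations coupled through lower order terms \cite{DTW,AT}, or the Signorini problem for the Lam\'e system \cite{Schumann,Andersson}. For the Dirichlet energy, singularities require a non-convex constraint, and they form a small set \cite{DF,FGKS}. To our knowledge it was not known whether minimisers of \eqref{P} under \eqref{H} are continuous, even outside a closed null set.

Singular minimisers are of course familiar in unconstrained vectorial problems. They may be caused by discontinuous coefficients \cite{DeGiorgi}, by the nonlinearity of $\p_zF$ \cite{Necas,SY,MS}, or by a conical point of the boundary \cite{KMR}. The closest result to ours is that of \v Sver\'ak and Yan \cite{SY}. They found smooth uniformly convex integrands with non-Lipschitz minimisers for $n\geq3$ and unbounded minimisers for $n\geq5$. We show that the same happens when the system is linear, the coefficients are constant and the obstacle is zero.

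\begin{theorem}\label{thm:main}
Let $n\geq2$ and $\gamma\in(2-\frac n2,2)\setminus\Z$. There exist $N\in\N$, an integrand $F$ satisfying \eqref{H} and a non-zero map $U\in W^{2,2}_{\rm loc}(\R^n,\R^N)$, positively homogeneous of degree $\gamma$, which minimises \eqref{P} with $\psi=0$ and $g=U$ in every bounded domain.

If $\gamma<3-\frac n2$, then $U$ can be chosen in $C^{1,1}_{\rm loc}(\R^n\setminus\{0\})$, and such that away from the origin the free boundaries $\p\{U_j>0\}$ consist of finitely many circular cones with a common axis.
\end{theorem}

Letting $\gamma\searrow2-\frac n2$, we find for every $\alpha>0$ minimisers that do not belong to $W^{2,2+\alpha}_{\rm loc}$, and that do not belong to
\begin{equation}\label{eq:list}
C^{1,\alpha}_{\rm loc}\ \text{ if }n=2,\qquad C^{0,\frac12+\alpha}_{\rm loc}\ \text{ if }n=3,\qquad C^{0,\alpha}_{\rm loc}\ \text{ if }n=4,\qquad L^\infty_{\rm loc}\ \text{ if }n\geq5.
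\end{equation}

Unconstrained minimisers of smooth uniformly convex integrands with bounded Hessian are smooth outside a closed null set \cite{Giusti}. In this respect the linear obstacle problem behaves worse than the nonlinear unconstrained one.

\begin{theorem}\label{thm:partial}
Let $n\geq 2$ and $\gamma\in(2-\frac n2,3-\frac n2)\setminus\Z$. Then $F$ and $U$ in Theorem \ref{thm:main} can be chosen with the following property. Suppose that $\Omega$ is a smooth bounded domain and $E\subset\Omega$ is compact and nowhere dense. There is $\psi\in C^\infty(\overline\Omega,\R^N)$, vanishing on $\p\Omega$, such that for the minimiser $u$ of \eqref{P} with $g=0$ every point of $E$ is a limit of points $x_k$ near which
\[
u=\psi+c_k\,U(\cdot-x_k),\qquad c_k>0.
\]
In particular, $E$ lies in the singular set. If $\gamma<1$, which is possible for $n\geq3$, then $\D u$ is essentially unbounded near every point of $E$. If $\gamma<0$, which is possible for $n\geq5$, then so is $u$.
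\end{theorem}

Note that $|\Omega\setminus E|$ may be arbitrarily small. Theorem \ref{thm:partial} also shows that the $L^1$-penalisation used in \cite{Koch} is not exact for general coupled systems, see Remark \ref{rem:penalty}.

As in \cite{DeGiorgi,SY}, we choose the solution first and the equation afterwards. Since the coefficients have to be constant, we do this in Fourier space. We look for homogeneous maps $u\geq0$ and $\mu\geq0$, of degrees $\gamma$ and $\gamma-2$, such that $u_j\mu_j=0$ for all $j$ but $\hat u\cdot\hat\mu>0$ away from the origin. Such maps are related by a positive definite Fourier multiplier of order two. Their existence comes down to the sign of the kernel of $(-\p_t^2)^s$, $s=\gamma+\frac n2-1$, off the diagonal, and this sign turns positive as $\gamma$ crosses $2-\frac n2$. We next show that a dense set of multipliers arises from integrands satisfying \eqref{H} by eliminating auxiliary components. This is in the spirit of the representation of rational functions as Schur complements, see for instance \cite{HMV}. A perturbation argument then gives an exact solution for one of these multipliers. The number $N$ obtained in this way is not explicit, and we make no claim about particular systems such as that of Lam\'e.

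Finally, the lower bound on $\gamma$ and the assumption on $E$ are both necessary.

\begin{proposition}\label{prop:regularity}
Assume \eqref{H}, let $\psi\in W^{2,\infty}(\Omega,\R^N)$ and let $u$ be a minimiser of \eqref{P}.
\begin{enumerate}
\item There is $\e=\e(n,N,\A)>0$ such that $u\in W^{2,2+\e}_{\rm loc}(\Omega,\R^N)$.
\item If $\psi$ is smooth, then $u$ is smooth on a dense open subset of $\Omega$.
\end{enumerate}
\end{proposition}

Part (i) combines the classical $W^{2,2}$-estimate with Gehring's lemma. For $n\leq4$ it places $u$ in the spaces listed in \eqref{eq:list} for some $\alpha>0$ depending on $\A$, so all dimensions in \eqref{eq:list} are optimal. By part (ii) and Theorem \ref{thm:partial}, a compact set lies in the singular set of some minimiser with smooth data if and only if it is nowhere dense.

Section \ref{sec:prelim} fixes notation and contains the harmonic analysis we need. Multipliers are realised by quadratic integrands in Section \ref{sec:realisation}, and the angular profile of $U$ is constructed in Section \ref{sec:sphere}. The two theorems are proved in Section \ref{sec:proofs} and Proposition \ref{prop:regularity} in Section \ref{sec:regularity}.

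\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $x=(x',x_n)$, denote the unit sphere of $\R^n$ by $\Sp$ and its Laplace--Beltrami operator by $\Delta_\Sp$. The angle between $x\neq0$ and the $x_n$-axis is
\[
\vt(x)=\arccos(|x_n|/|x|)\in[0,\tfrac\pi2].
\]
A function on $\Sp$ is called \emph{zonal} if it depends only on $\vt$, that is, if it is invariant under $O(n-1)\times O(1)$. In particular, zonal functions are even. We refer to $\{\vt=0\}$ as the poles and to $\{\vt=\frac\pi2\}$ as the equator. A \emph{symbol} is a smooth zonal function on $\Sp$ with values in the real symmetric $m\times m$ matrices.

The Fourier transform is $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\dd x$. Thus $\widehat{Lu}=L(\xi)\hat u$, where $L(\xi)$ is the symmetric matrix with $v\cdot L(\xi)v=2F(v\otimes\xi)$. For $P\subset\{1,\dots,N\}$ we write $v_P=(v_i)_{i\in P}$, and $L_{PP}$ is the corresponding diagonal block of $L$. This is again a strongly elliptic operator. A function is \emph{piecewise smooth} with respect to a family of disjoint smooth hypersurfaces if it is smooth off them and smooth up to them from either side. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ independent of the parameters being varied, and $a\sim b$ if $a\lesssim b\lesssim a$.

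\subsection{Homogeneous distributions}
Let $\beta\in\R\setminus\Z$. For $\vp\in\mathscr D'(\Sp)$, the distribution $|x|^\beta\vp(x/|x|)$ on $\R^n\setminus\{0\}$ has a unique homogeneous extension to $\R^n$, which we denote by $|x|^\beta\vp$. It is tempered, and its Fourier transform is homogeneous of degree $-n-\beta$ \cite[Sections 3.2 and 7.1]{Hormander}. We may therefore define $T_\beta$ by
\[
\widehat{|x|^\beta\vp}=|\xi|^{-n-\beta}\,T_\beta\vp .
\]
By Bochner's formula \cite[Chapter IV]{SW} and analytic continuation in $\beta$, the operator $T_\beta$ acts on spherical harmonics of degree $\ell$ as multiplication by $i^{-\ell}m_\beta(\ell)$, where
\begin{equation}\label{eq:bochner}
m_\beta(\ell)=2^{n+\beta}\pi^{\frac n2}\frac{\Gamma\big(\frac{\ell+n+\beta}2\big)}{\Gamma\big(\frac{\ell-\beta}2\big)}=(2\pi)^{\frac n2}\ell^{\beta+\frac n2}\big(1+O(\ell^{-1})\big).
\end{equation}
None of these numbers vanishes, so $T_\beta$ is an automorphism of $C^\infty(\Sp)$ and of $\mathscr D'(\Sp)$. Both $T_\beta$ and its inverse preserve real zonal functions.

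\begin{lemma}\label{lem:slice}
Let $\beta>-n$ be a non-integer. Let $V$ be the $x_n$-axis or its orthogonal complement, $k=\dim V$, and let $x_V$ be the projection of $x$ onto $V$. There is $c=c(n,k,\beta)>0$ such that for every smooth zonal $\vp$ vanishing near $\Sp\cap V^\perp$,
\[
T_\beta\vp(\xi)=\frac{c}{\Gamma\big(\frac{k-n-\beta}2\big)}\int_\Sp|x_V|^{-n-\beta}\vp\qquad\text{for }\xi\in\Sp\cap V.
\]
\end{lemma}
\begin{proof}
On the support of $u=|x|^\beta\vp$ we have $|x_V|\sim|x|$. By symmetry and homogeneity, integrating $u$ along $V^\perp$ gives $c_0|x_V|^{\beta+n-k}$. Integrating over $\{|x_V|<1\}$ shows that $c_0$ is a fixed positive multiple of $\int_\Sp|x_V|^{-n-\beta}\vp$. The Fourier transform of $c_0|x_V|^{\beta+n-k}$ in $V$ agrees with $\hat u$ on $V\setminus\{0\}$, as one sees by inserting a cut-off $\zeta(x_V/R)$ and letting $R\to\infty$. It remains to use \eqref{eq:bochner} in dimension $k$ with $\ell=0$.
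\end{proof}

Fix $\gamma\notin\Z$. For a smooth, real, even matrix function $a$ on $\Sp$ and $d\in\{0,2\}$ we set
\[
\Op_d(a)=T_{\gamma-d}^{-1}\,a\,T_\gamma,\qquad \Op(a)=\Op_2(a).
\]
The Fourier multiplier $|\xi|^da(\xi/|\xi|)$ then maps $|x|^\gamma\vp$ to $|x|^{\gamma-d}\Op_d(a)\vp$. In particular, $\Op_d(a)$ preserves real functions. By Whitney's theorem on even functions, a symbol has the form $a(\xi)=\alpha(\xi_n^2)$ with $\alpha$ smooth on $[0,1]$, and we define
\[
\check a(x)=\alpha(1-x_n^2).
\]
The next lemma says that on zonal functions the leading part of $\Op(a)$ is local.

\begin{lemma}\label{lem:Op}
Let $1<p<\infty$. The operator $\Op_0(a)$ is bounded on $W^{2,p}(\Sp)$. Moreover, there are $k_0\in\N$ and $C>0$ such that for all symbols $a$ and all zonal $\vp\in W^{2,p}(\Sp,\R^m)$,
\begin{equation}\label{eq:local}
\Op(a)\vp=-\check a\,\Delta_\Sp\vp+R_a\vp,\qquad\|R_a\vp\|_{W^{1,p}(\Sp)}\leq C\|a\|_{C^{k_0}(\Sp)}\|\vp\|_{W^{2,p}(\Sp)}.
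\end{equation}
\end{lemma}
\begin{proof}
We use the following standard facts about the classes $\Psi^r$ of pseudodifferential operators on $\Sp$, see \cite{Taylor}. Elements of $\Psi^r$ map $W^{k+r,p}$ to $W^{k,p}$. The operator $\Lambda=(-\Delta_\Sp+(\frac{n-2}2)^2)^{1/2}$ lies in $\Psi^1$. If $f$ is a classical symbol of order $r$ on $\R$, then $f(\Lambda)\in\Psi^r$ has principal symbol $f(|\eta|)$. Finally, by Egorov's theorem, conjugation by $e^{it\Lambda}$ preserves $\Psi^r$ and composes the principal symbol with the geodesic flow at time $t$.

On harmonics of degree $\ell$ we have $\Lambda=\ell+\frac{n-2}2$. By \eqref{eq:bochner} and Stirling's expansion,
\[
T_\beta=e^{i\pi(n-2)/4}e^{-i\pi\Lambda/2}M_\beta,
\]
where $M_\beta^{\pm1}\in\Psi^{\pm(\beta+n/2)}$ and $M_\beta$ has principal symbol $(2\pi)^{n/2}|\eta|^{\beta+n/2}$. At time $\pm\frac\pi2$ the geodesic starting at $x$ in the direction $\eta\perp x$ is at $\pm\eta/|\eta|$. As $a$ is even, it follows that $\Op_d(a)\in\Psi^d$ has principal symbol $|\eta|^da(\eta/|\eta|)$. This proves the first claim.

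For orthonormal $x,\eta$ we have $\eta_n^2=1-x_n^2-|x'\wedge\eta'|^2$. Thus, if $a$ is a symbol,
\[
|\eta|^2a(\eta/|\eta|)=|\eta|^2\check a(x)+b(x,\eta)|x'\wedge\eta'|^2
\]
with $b$ smooth and homogeneous of degree $0$ in $\eta$. Now $|x'\wedge\eta'|^2$ is the principal symbol of $-\sum_{i<k<n}(x_i\p_k-x_k\p_i)^2$, and this operator annihilates zonal functions. So on zonal functions $R_a=\Op(a)+\check a\Delta_\Sp$ agrees with an element of $\Psi^1$, and is bounded from $W^{2,p}$ to $W^{1,p}$. For smooth $\vp$, the function $R_a\vp$ depends continuously on $a\in C^\infty$. The closed graph theorem, applied to the linear map $a\mapsto R_a$, gives the estimate.
\end{proof}

\subsection{Minimisers and complementarity}
The following characterisation is classical.

\begin{lemma}\label{lem:complementarity}
Assume \eqref{H} and let $\psi\in W^{2,\infty}(\Omega,\R^N)$. A minimiser $u$ of \eqref{P} belongs to $W^{2,2}_{\rm loc}(\Omega,\R^N)$ and satisfies
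\begin{equation}\label{eq:complementarity}
u\geq\psi,\qquad Lu\geq0,\qquad Lu\cdot(u-\psi)=0\qquad\text{a.e. in }\Omega.
\end{equation}
Conversely, if $u\in W^{2,2}(\Omega,\R^N)$ satisfies \eqref{eq:complementarity}, it is the unique minimiser in $K^\psi_u(\Omega)$.
\end{lemma}
\begin{proof}
Put $v=u-\psi$ and $f=-L\psi\in L^\infty$. By minimality, $\int\A\D v\cdot\D w\geq\int f\cdot w$ for all compactly supported $w\in W^{1,2}$ such that $v+tw\geq0$ for small $t>0$. Let $\delta_h$ be a difference quotient and $\eta$ a cut-off function. The choice $w=\delta_{-h}(\eta^2\delta_hv)$ is allowed, because $v+tw$ is then pointwise a convex combination of values of $v$. It gives
\[
\int\A\D\delta_hv\cdot\D(\eta^2\delta_hv)\dd x\leq\|f\|_{L^2}\|\D(\eta^2\delta_hv)\|_{L^2},
\]
whence $v\in W^{2,2}_{\rm loc}$. The choices $w\geq0$ and $w=\pm\eta v$ give \eqref{eq:complementarity}. For the converse, let $\tilde u\in K^\psi_u(\Omega)$. Then
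\[
\F(\tilde u)-\F(u)=\F(\tilde u-u)+\int_\Omega Lu\cdot(\tilde u-\psi)\dd x\geq\F(\tilde u-u).\qedhere
\]
\end{proof}

\section{Realisation of Fourier multipliers}\label{sec:realisation}
If some components of a system are unconstrained, they can be eliminated. What remains is a Fourier multiplier of order two acting on the other components. In this section we show that the multipliers arising in this way are dense.

\begin{definition}
An $m\times m$ symbol $a$ is \textbf{realisable} if there are $N>m$, an integrand on $\R^{N\times n}$ satisfying \eqref{H} and a smooth even map $\rho\colon\Sp\to\R^{(N-m)\times m}$ such that
\begin{equation}\label{eq:realisable}
L(\xi)\big(v,\rho(\xi)v\big)=\big(a(\xi)v,0\big)\qquad\text{for all }v\in\R^m,\ \xi\in\Sp.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:realisation}
Let $\mathscr K$ be a set of positive definite symbols that is compact in $C^\infty(\Sp)$. Let $k\in\N$ and $\delta>0$. There is a continuous map $\mathscr K\ni a\mapsto a'\in C^k(\Sp)$ such that each $a'$ is a realisable symbol with $\|a'-a\|_{C^k}\leq\delta$.
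\end{proposition}
\begin{proof}
Let $d$ be even, and let $H$ be the projection of $a^{-1/2}$ onto the spherical harmonics of degree at most $d$. We fix $d$ so large that $HH^T$ is invertible and $\|(HH^T)^{-1}-a\|_{C^k}\leq\delta/2$ for all $a\in\mathscr K$. Since $H$ is even, on $\Sp$ we can write
\[
H_{il}(\xi)=G_{il}\cdot\xi^{\otimes d}
\]
with unique symmetric tensors $G_{il}\in\mathscr V=(\R^n)^{\otimes d}$. These depend continuously on $a$ and are invariant under $O(n-1)\times O(1)$. Define $G\colon\mathscr V^m\to\R^m$ by $(GV)_i=\sum_lG_{il}\cdot V_l$.

For a $\mathscr V$-valued map $V$, let $\mathcal CV$ be the collection of its curls in all $d$ slots, that is, of the expressions
\[
\p_jV_{i_1\dots i_r\dots i_d}-\p_{i_r}V_{i_1\dots j\dots i_d}.
\]
Let $\mathcal C(\xi)$ be obtained by replacing $\p_j$ with $\xi_j$. For $\xi\in\Sp$ its kernel is spanned by $\xi^{\otimes d}$. Let $\Pi(\xi)$ be the orthogonal projection onto this line. For $\e>0$ we have
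\[
\Pi_\e:=\big(\Id+\e^{-1}\mathcal C^T\mathcal C\big)^{-1}=\Pi+\e\big(\e\Id+\mathcal C^T\mathcal C+\Pi\big)^{-1}(\Id-\Pi).
\]
As $\mathcal C^T\mathcal C+\Pi$ is invertible, $\Pi_\e\to\Pi$ in $C^k(\Sp)$ as $\e\to0$. We let $\mathcal C$, $\Pi$ and $\Pi_\e$ act on each factor of $\mathscr V^m$, so that $G\Pi G^T=HH^T$.

For maps $(u,V)$ with values in $\R^m\times\mathscr V^m$ consider the integrand given by
\[
2F(\D u,\D V)=\e^{-1}|\D(u-GV)|^2+|\D V|^2+\e^{-1}|\mathcal CV|^2.
\]
It satisfies \eqref{H}. For $\xi\in\Sp$ the equation $L(\xi)(v,V)=(y,0)$ reads
\[
v-GV=\e y,\qquad V=\Pi_\e(\xi)G^Ty.
\]
Hence \eqref{eq:realisable} holds for
\[
a'=\big(\e\Id+G\Pi_\e G^T\big)^{-1},\qquad\rho=\Pi_\e G^Ta'.
\]
The function $\Pi_\e$ is even and $O(n)$-equivariant, so $a'$ is zonal and $\rho$ is even. Finally, $a'\to(HH^T)^{-1}$ in $C^k$ as $\e\to0$, uniformly on $\mathscr K$. It suffices to fix $\e$ small.
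\end{proof}

\section{A complementarity problem on the sphere}\label{sec:sphere}
Throughout this section we fix $p\in(n,\infty)$ and assume that
\begin{equation}\label{eq:gamma}
\gamma\notin\Z,\qquad s:=\gamma+\tfrac n2-1\in(1,2).
\end{equation}
A \emph{configuration} is a family $I_1,\dots,I_m\subset[0,\frac\pi2]$ with the following properties. Each $I_j$ is a finite union of relatively open intervals with disjoint closures. The relative boundaries $\p I_j$ are pairwise disjoint subsets of $(0,\frac\pi2)$. Finally, $I_1=[0,\frac\pi2]$.

Given a configuration, we set $S_j=\{x\in\Sp\colon\vt(x)\in I_j\}$ and
\[
X_p=\big\{(\vp,\chi)\in W^{2,p}(\Sp,\R^m)\times L^p(\Sp,\R^m)\text{ zonal}\colon\ \vp_j=0\text{ off }S_j,\ \chi_j=0\text{ on }S_j\big\}.
\]
Note that $\vp\in C^1(\Sp)$. Let $X\subset X_p$ be the Banach space with norm
\[
\|(\vp,\chi)\|_X=\|\vp\|_{W^{2,p}}+\|\Delta_\Sp\vp\|_{L^\infty}+\|\chi\|_{L^\infty}.
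\]
We call $(\vp,\chi)\in X$ \emph{strict} if there is $c>0$ such that for every $j$,
\[
\vp_j>0\text{ in }S_j,\qquad\Delta_\Sp\vp_j\geq c\text{ a.e. in }S_j\text{ near }\p S_j,\qquad\chi_j\geq c\text{ a.e. off }S_j.
\]
The strict elements form an open cone in $X$. Indeed, $\vp_j$ and $\p_\vt\vp_j$ vanish on $\p S_j$, and $\Delta_\Sp\vp_j=\sin^{2-n}\vt\,\p_\vt(\sin^{n-2}\vt\,\p_\vt\vp_j)$. So near $\p S_j$ the first condition follows from the second.

The aim of this section is the following result.

\begin{proposition}\label{prop:sphere}
There are $m\in\N$, a configuration, a realisable symbol $a$ and a strict element $(\vp,\chi)\in X$ such that $\Op(a)\vp=\chi\neq0$.
\end{proposition}

\subsection{A smooth model}
We first solve the problem without asking for realisability or strictness.

\begin{lemma}\label{lem:model}
There are $m\in\N$ and smooth zonal maps $\vp^0,\chi^0\colon\Sp\to[0,\infty)^m$ such that $\supp\vp_j^0\cap\supp\chi_j^0=\emptyset$ for all $j$ and
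\[
T_\gamma\vp^0\cdot T_{\gamma-2}\chi^0>0\quad\text{on }\Sp.
\]
\end{lemma}
\begin{proof}
Let $\mathscr C\subset C(\Sp)$ be the convex cone of finite sums of products $T_\gamma\vp\,T_{\gamma-2}\chi$, where $\vp,\chi\geq0$ are smooth scalar zonal functions with disjoint supports. It suffices to find a strictly positive function in the uniform closure $\overline{\mathscr C}$.

\emph{Step 1: oscillating profiles.} Let $h\in C_c^\infty(0,\frac\pi2)$, $h\geq0$, and put $h_\lambda=h(\vt)e^{i\lambda\vt}$. Let $\beta\in\{\gamma,\gamma-2\}$ and note that $\beta>-n$. For $\lambda\geq1$ and $\xi\in\Sp$, the substitution $x=\lambda y$ gives
\[
T_\beta h_\lambda(\xi)=\lambda^{n+\beta}\int|y|^\beta h(\vt(y))\,e^{i\lambda(\vt(y)-y\cdot\xi)}\dd y,
\]
where the integral is summed over a dyadic partition of unity in $|y|$. We have $|\D\vt(y)|=1/|y|$. Hence, if $|k|$ is large, rescaling and integrating by parts bounds the contribution of $|y|\sim2^k$ to the integral by $C_M2^{k(n+\beta)}(\lambda\max\{1,2^k\})^{-M}$, for any $M$. These contributions add up to $O(\lambda^{-M})$.

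The remaining amplitude has compact support in $\mathcal O=\{y\neq0\colon0<\vt(y)<\frac\pi2\}$. For $y=r(\omega\sin\vt,\pm\cos\vt)$ with $|\omega|=1$,
\[
\D\vt(y)=r^{-1}(\omega\cos\vt,\mp\sin\vt).
\]
Thus $\D\vt$ is a diffeomorphism of $\mathcal O$. If $\xi\notin\mathcal O$, the phase has no critical point. If $\xi\in\mathcal O$, it has exactly one, $y_\xi$, which is non-degenerate and satisfies $|y_\xi|=1$ and $\vt(y_\xi)=\frac\pi2-\vt(\xi)$. The method of stationary phase with parameters \cite[Section 7.7]{Hormander} yields, uniformly on $\Sp$,
\[
T_\beta h_\lambda=\lambda^{\beta+\frac n2}\big(\sigma_\lambda\tilde h+O(\lambda^{-1})\big),\qquad\tilde h(\xi)=\frac{(2\pi)^{n/2}\,h(\frac\pi2-\vt(\xi))}{|\det\D^2\vt(y_\xi)|^{1/2}}.
\]
Here $\tilde h=0$ off $\mathcal O$, and $\sigma_\lambda(\xi)$ has modulus one and does not depend on $\beta$. Since $T_\beta h_{-\lambda}=\overline{T_\beta h_\lambda}$, we obtain
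\begin{equation}\label{eq:product}
T_\gamma h_\lambda\;T_{\gamma-2}h_{-\lambda}=|\lambda|^{2s}\tilde h^2+O\big((1+|\lambda|)^{2s-1}\big)\qquad\text{for all }\lambda\in\R.
\end{equation}

\emph{Step 2: $\tilde h^2\in\overline{\mathscr C}$.} Choose non-zero, non-negative $\kappa_1,\kappa_2\in C_c^\infty(\R)$ with disjoint supports. For $\e\in(0,1)$ and $t\in\R$ put
\[
\vp_{\e,t}=h(\vt)\,\kappa_1\Big(\frac{\vt-t}\e\Big),\qquad\chi_{\e,t}=h(\vt)\,\kappa_2\Big(\frac{\vt-t}\e\Big).
\]
Then $\vp_{\e,t}=\frac\e{2\pi}\int\hat\kappa_1(\e\lambda)e^{-i\lambda t}h_\lambda\dd\lambda$, and likewise for $\chi_{\e,t}$. Plancherel's theorem in $t$ and \eqref{eq:product} give, uniformly on $\Sp$,
\begin{align*}
\int_\R T_\gamma\vp_{\e,t}\,T_{\gamma-2}\chi_{\e,t}\dd t&=\frac{\e^2}{2\pi}\int_\R\hat\kappa_1(\e\lambda)\hat\kappa_2(-\e\lambda)\,T_\gamma h_\lambda\,T_{\gamma-2}h_{-\lambda}\dd\lambda\\
&=\e^{1-2s}\big(c_*\tilde h^2+O(\e)\big).
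\end{align*}
As the supports of $\kappa_1$ and $\kappa_2$ are disjoint, the constant is
\[
c_*=\frac1{2\pi}\int_\R\hat\kappa_1(\lambda)\hat\kappa_2(-\lambda)|\lambda|^{2s}\dd\lambda=\frac{4^s\,\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(-s)}\iint\frac{\kappa_1(t)\kappa_2(t')}{|t-t'|^{1+2s}}\dd t\dd t'.
\]
Because $1<s<2$, we have $\Gamma(-s)>0$ and so $c_*>0$. The Riemann sums of the integral over $t$ lie in $\mathscr C$. Letting $\e\to0$ proves the claim.

\emph{Step 3: the poles and the equator.} We construct $f_0\in\mathscr C$ that is positive both at the pole $e_n$ and at the point $e_1$ of the equator. Fix a smooth zonal $\chi\geq0$, $\chi\neq0$, supported in $\{\frac\pi6<\vt<\frac\pi3\}$. By Lemma \ref{lem:slice}, $T_{\gamma-2}\chi$ is non-zero at $e_n$ and at $e_1$. Let $\zeta_0$ and $\zeta_1$ be zonal cut-off functions supported in $\{\vt<\frac\pi6\}$ and $\{\vt>\frac\pi3\}$, and equal to $1$ near the poles and near the equator, respectively. For even $\ell$ let $Y_\ell$ be the zonal harmonic of degree $\ell$ with $Y_\ell(e_n)=1$. Then $|Y_\ell|\leq1$ and $|Y_\ell(e_1)|\sim\ell^{1-n/2}$, so \eqref{eq:bochner} gives
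\begin{equation}\label{eq:Y}
|T_\gamma Y_\ell(e_n)|\sim\ell^{s+1},\qquad|T_\gamma Y_\ell(e_1)|\sim\ell^{\gamma+1}.
\end{equation}

We first find $f_1=T_\gamma\vp\,T_{\gamma-2}\chi\in\mathscr C$ with $f_1(e_1)>0$. If $\gamma<-1$, take $\vp=\zeta_1$. Both factors are then positive at $e_1$, by Lemma \ref{lem:slice} with $k=n-1$. If $\gamma>-1$, the same lemma shows that $T_\gamma((1-\zeta_0)Y_\ell)(e_1)$ is bounded in $\ell$. Hence $|T_\gamma(\zeta_0Y_\ell)(e_1)|\to\infty$ by \eqref{eq:Y}, and we take $\vp=\zeta_0(1\pm Y_\ell)$ with $\ell$ large and the appropriate sign.

Next consider $g_\ell=T_\gamma\big(\zeta_1(1\pm Y_\ell)\big)\,T_{\gamma-2}\chi\in\mathscr C$. By Lemma \ref{lem:slice}, both $g_\ell(e_1)$ and $T_\gamma((1-\zeta_1)Y_\ell)(e_n)$ are bounded in $\ell$. By \eqref{eq:Y}, we can therefore choose the signs so that $g_\ell(e_n)\to+\infty$. We set $f_0=f_1+\delta g_\ell$, taking first $\delta>0$ small and then $\ell$ large.

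Since $f_0$ is zonal and continuous, $\{f_0\leq0\}$ is a compact subset of $\Sp\cap\mathcal O$. Choose $h$ such that $\tilde h>0$ on this set. For large $M$ the function $f_0+M\tilde h^2\in\overline{\mathscr C}$ is strictly positive.
\end{proof}

We discard all indices with $\vp^0_j=0$ and add a first component $(\vp_1^0,\chi_1^0)=(1,0)$. This does not affect the conclusion of Lemma \ref{lem:model}. Covering the supports of the $\vp_j^0$ by finitely many short intervals in general position, we obtain a configuration with
\[
\supp\vp_j^0\subset S_j,\qquad\supp\chi_j^0\cap\overline{S_j}=\emptyset.
\]
It is fixed from now on. Then $w^0=(\vp^0,\chi^0)\in X$, and $w^0+w$ is strict whenever $w$ is.

Write $\mathbf p=T_\gamma\vp^0$ and $\mathbf q=T_{\gamma-2}\chi^0$. Since $\mathbf p\cdot\mathbf q>0$, the formula
\[
a_0=\frac{\mathbf q\otimes\mathbf q}{\mathbf p\cdot\mathbf q}+\Id-\frac{\mathbf p\otimes\mathbf p}{|\mathbf p|^2}
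\]
defines a positive definite symbol with $a_0\mathbf p=\mathbf q$. In other words,
\begin{equation}\label{eq:model}
\Op(a_0)\vp^0=\chi^0.
\end{equation}
Moreover,
\begin{equation}\label{eq:onto}
\text{every smooth zonal }y\colon\Sp\to\R^m\text{ equals }\Op(b)\vp^0\text{ for some symbol }b.
\end{equation}
Indeed, with $\mathbf r=T_{\gamma-2}y$ we may take $b=|\mathbf p|^{-2}(\mathbf r\otimes\mathbf p+\mathbf p\otimes\mathbf r)-|\mathbf p|^{-4}(\mathbf r\cdot\mathbf p)\,\mathbf p\otimes\mathbf p$.

\subsection{Perturbation of the model}
For $w=(\vp,\chi)\in X_p$ we write
\[
\mathcal E_aw=\Op(a)\vp-\chi.
\]
We denote by $L^p_z$ and $L^\infty_z$ the zonal maps in $L^p(\Sp,\R^m)$ and $L^\infty(\Sp,\R^m)$. Since $W^{1,p}(\Sp)\subset C(\Sp)$, Lemma \ref{lem:Op} shows that
\begin{equation}\label{eq:OpInfty}
\|\Op(a)\vp\|_{L^\infty}\lesssim\|a\|_{C^{k_0}}\|w\|_X.
\end{equation}

\begin{lemma}\label{lem:inverse}
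There is a finite-dimensional space $Y$ of symbols such that
\[
\mathcal T\colon X\times Y\to L^\infty_z,\qquad\mathcal T(w,b)=\mathcal E_{a_0}w+\Op(b)\vp^0,
\]
has a bounded linear right inverse $\mathcal S$.
\end{lemma}
\begin{proof}
For $x\in\Sp$ consider the $m$-dimensional space of pairs $(v,v')\in\R^m\times\R^m$ with $v_j=0$ if $x\notin S_j$ and $v'_j=0$ if $x\in S_j$. On it we have $v\cdot(\check a_0v+v')=v\cdot\check a_0v\gtrsim|v|^2$. Therefore
\begin{equation}\label{eq:pointwise}
(v,v')\mapsto-\check a_0(x)v-v'\ \text{ is a bijection onto $\R^m$, with inverse bounded uniformly in $x$.}
\end{equation}
Next, $\Delta_\Sp$ is a Fredholm operator from the zonal $W^{2,p}$-functions vanishing off $S_j$ to the zonal $L^p$-functions vanishing off $S_j$. Its kernel consists of constants. If $f$ lies in the target space and has mean zero, a zonal solution of $\Delta_\Sp\phi=f$ solves a homogeneous second order ODE on each of the finitely many intervals complementary to $I_j$. So it vanishes there once $f$ satisfies finitely many continuous linear conditions.

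Together with \eqref{eq:pointwise}, this shows that $(\vp,\chi)\mapsto-\check a_0\Delta_\Sp\vp-\chi$ is Fredholm from $X_p$ to $L^p_z$. By \eqref{eq:local}, $\mathcal E_{a_0}$ is a compact perturbation of this operator, and is Fredholm too. Smooth maps are dense in $L_z^p$. Hence by \eqref{eq:onto} there is a finite-dimensional $Y$ for which $\mathcal T\colon X_p\times Y\to L^p_z$ is onto. Its kernel is finite-dimensional, so it has a bounded right inverse $\mathcal S$. If $y\in L^\infty_z$ and $((\vp,\chi),b)=\mathcal Sy$, then
\[
-\check a_0\Delta_\Sp\vp-\chi=y-R_{a_0}\vp-\Op(b)\vp^0.
\]
The right-hand side is bounded by $C\|y\|_{L^\infty}$. By \eqref{eq:pointwise}, so are $\Delta_\Sp\vp$ and $\chi$.
\end{proof}

\begin{lemma}\label{lem:direction}
There is a strict $w^1=(\vp^1,\chi^1)\in X$ such that $\mathcal E_{a_0}w^1$ is continuous.
\end{lemma}
\begin{proof}
For $\theta\in\p I_j$ let $P=\{i\colon\theta\in I_i\}\cup\{j\}$, and evaluate $\check a_0$ at $\vt=\theta$. Let $v^\theta\in\R^m$ be the vector supported in $P$ with $(\check a_0v^\theta)_i=\delta_{ij}$ for $i\in P$. Then $v_j^\theta=v^\theta\cdot\check a_0v^\theta>0$. We measure jumps across $\{\vt=\theta\}$ in the direction of entering $S_j$.

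Choose a piecewise smooth zonal $\vp^1\in C^1(\Sp,\R^m)$, with $\vp_i^1>0$ in $S_i$ and $\vp_i^1=0$ elsewhere, such that $\p_\vt^2\vp^1$ jumps by $v^\theta$ at each $\theta$. This is possible since $v_j^\theta>0$ and $v_i^\theta=0$ for $i\notin P$. Choose a piecewise smooth zonal $\chi^1$, with $\chi_i^1=0$ in $S_i$ and $\chi_i^1\geq1$ elsewhere, that jumps by $-\check a_0v^\theta$ at each $\theta$. This is possible since the prescribed jump is $-1$ in component $j$ and $0$ in the other components of $P$. Then $w^1$ is strict and $-\check a_0\Delta_\Sp\vp^1-\chi^1$ is continuous. So is $R_{a_0}\vp^1$, by \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sphere}]
Equip $X\times Y$ with the maximum of the two norms. Fix $\delta>0$ such that $w^1+w'$ is strict whenever $\|w'\|_X\leq\delta$. By Lemma \ref{lem:direction} and \eqref{eq:onto}, there is a symbol $b^1$ such that
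\[
y^1=\mathcal E_{a_0}w^1+\Op(b^1)\vp^0\quad\text{satisfies}\quad\|y^1\|_{L^\infty}\leq\frac{\delta}{2\|\mathcal S\|}.
\]
Let $t>0$ be small. For $b\in Y$ with $\|b\|\leq\delta$, Proposition \ref{prop:realisation} provides realisable symbols $a_{t,b}$, continuous in $b$ with values in $C^{k_0}$, such that
\[
a_{t,b}=a_0+t(b^1+b)+r_{t,b},\qquad\|r_{t,b}\|_{C^{k_0}}\leq t^2.
\]
We look for a solution of $\mathcal E_{a_{t,b}}w=0$ of the form $w=w^0+t(w^1+w')$, where $w'=(\vp',\chi')$. By \eqref{eq:model}, we have $t^{-1}\mathcal E_{a_{t,b}}w=\mathcal T(w',b)+\mathcal N(w',b)$ with
\[
\mathcal N(w',b)=y^1+t^{-1}\Op(r_{t,b})\vp^0+\Op(a_{t,b}-a_0)(\vp^1+\vp').
\]
It therefore suffices to find a fixed point of $-\mathcal S\mathcal N$ in the closed $\delta$-ball of $X\times Y$.

By \eqref{eq:OpInfty}, on this ball $\mathcal N$ is continuous, satisfies $\|\mathcal N-y^1\|_{L^\infty}\lesssim t$, and is Lipschitz in $w'$ with constant $\lesssim t$. For small $t$, the map $-\mathcal S\mathcal N$ thus sends the ball into itself, and its $X$-component is a contraction in $w'$, uniformly in $b$. The fixed point $w'(b)$ of this contraction is continuous in $b$. Brouwer's theorem, applied to the $Y$-component of $b\mapsto-\mathcal S\mathcal N(w'(b),b)$, gives the desired fixed point. The resulting $w=(\vp,\chi)$ is strict by the choice of $\delta$, and $\chi\geq\chi^0$ is non-zero.
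\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:partial}}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\gamma<3-\frac n2$, so that \eqref{eq:gamma} holds. Take $a$ and $(\vp,\chi)$ from Proposition \ref{prop:sphere}, and let $F$ and $\rho$ be as in \eqref{eq:realisable}. Put
\[
u=|x|^\gamma\vp,\qquad V=|x|^\gamma\Op_0(\rho)\vp,\qquad\mu=|x|^{\gamma-2}\chi.
\]
By \eqref{eq:realisable}, the Fourier transforms of $L(u,V)$ and $(\mu,0)$ agree away from the origin. They are homogeneous of the same non-integer degree, so
\[
L(u,V)=(\mu,0)\quad\text{in }\mathscr D'(\R^n).
\]
By Lemma \ref{lem:Op}, the restriction of $(u,V)$ to $\Sp$ lies in $W^{2,p}(\Sp)\subset C^1(\Sp)$. As $\gamma-2>-\frac n2$, it follows that $(u,V)\in W^{2,2}_{\rm loc}(\R^n)$.

The components of $V$ may change sign. However, $\vp_1>0$ on all of $\Sp$. For large $M$, all components of $V+Mu_1\mathbf 1$ are therefore positive away from the origin, where $\mathbf 1=(1,\dots,1)$. Set $U=(u,V+Mu_1\mathbf 1)$, and write $(u,V)=JU$ with the corresponding invertible matrix $J$. We replace $F(z)$ by $F(Jz)$, which again satisfies \eqref{H}. This replaces $L$ by $J^TLJ$, and $J^T(\mu,0)=(\mu,0)$. With the new integrand,
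\begin{equation}\label{eq:U}
U\geq0,\qquad LU=(\mu,0)\geq0,\qquad LU\cdot U=0.
\end{equation}
By Lemma \ref{lem:complementarity}, $U$ is a minimiser in every bounded domain.

Put $I_j=[0,\frac\pi2]$ for $j>m$. Away from the origin we then have $\{U_j>0\}=\{\vt\in I_j\}$ for all $j$, so the free boundaries are the cones $\{\vt=\theta\}$ with $\theta\in\p I_j$. We claim that $U$ is piecewise smooth with respect to these cones in $\R^n\setminus\{0\}$. Off the cones, the set $P$ of non-vanishing components is locally constant and $L_{PP}U_P=0$, so $U$ is smooth there. Near a point of a cone, consider the space of $W^{1,2}$-maps $W$ with $W_i=0$ off $\{\vt\in I_i\}$ for all $i$. It contains $U$, and $\int\A\D U\cdot\D W=0$ for its compactly supported elements. After flattening the cone, this space is locally invariant under tangential translations. By difference quotients, all tangential derivatives of $U$ lie in $W^{1,2}$. On either side of the cone, the system $L_{PP}U_P=0$ can be solved for the second normal derivatives, and the claim follows by induction.

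Being $C^1$ and piecewise smooth, $U$ belongs to $C^{1,1}_{\rm loc}(\R^n\setminus\{0\})$. For later use we note that, by strictness, the second normal derivative of $U_j$ on $\p\{U_j>0\}\setminus\{0\}$, taken from inside $\{U_j>0\}$, is positive.

For general $\gamma\in(2-\frac n2,2)\setminus\Z$, there is $d\in\{2,\dots,n\}$ with $2-\frac d2<\gamma<3-\frac d2$. We take the example in $\R^d$, regard it as a function on $\R^n$, and add $\frac12\sum_{k>d}|\p_ku|^2$ to the integrand. This preserves \eqref{eq:U} and the $W^{2,2}_{\rm loc}$-regularity.
\end{proof}

For Theorem \ref{thm:partial} we must cut off $U$ at the cost of a smooth error. Multiplying by a cut-off function is not enough, because $\D^2U$ jumps across the cones. Instead, we close up the free boundaries.

\begin{lemma}\label{lem:cutoff}
Assume \eqref{eq:gamma} and let $F$ and $U$ be as constructed above. There are $W\in W^{2,2}(\R^n,\R^N)$ and $f\in C^\infty(\R^n,\R^N)$, both supported in $B_5$, such that $W=U$ in $B_1$ and
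\begin{equation}\label{eq:block}
W\geq0,\qquad LW-f\geq0,\qquad(LW-f)\cdot W=0\qquad\text{a.e.}
\end{equation}
\end{lemma}
\begin{proof}
Let $\kappa\colon[0,\infty)\to[0,\infty)$ be smooth, with $\kappa=0$ on $[0,2]$, $\kappa'>0$ on $(2,\infty)$ and $\kappa(3)\geq\pi^2/4$. On $\R^n\setminus\{0\}$ define
\[
\tilde\vt(x)=\min\Big\{\tfrac\pi2,\sqrt{\vt(x)^2+\kappa(|x|)}\Big\},\qquad D_j=\{\tilde\vt\in I_j\},\qquad\Sigma_\theta=\{\tilde\vt=\theta\}\ \text{ for }\theta\in\textstyle\bigcup_j\p I_j.
\]
The function $\vt^2+\kappa(|x|)$ is smooth near $\Sigma_\theta$ and has no critical point on it. So the $\Sigma_\theta$ are disjoint smooth hypersurfaces in $B_3\setminus\{0\}$. They agree with the cones in $B_2$, and $\Sigma_\theta\setminus B_r$ is compact for every $r>0$. Below, $\p D_j$ denotes the boundary in $\R^n\setminus\{0\}$ and $\nu$ a unit norm vector normal to $\Sigma_\theta$.

\emph{Step 1.} There is a piecewise smooth $W\in C^1(\R^n\setminus\{0\},\R^N)$, equal to $U$ in $B_{3/2}$, such that for all $j$,
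\begin{equation}\label{eq:shape}
W_j>0\text{ in }D_j,\qquad W_j=0\text{ off }D_j,\qquad\p_\nu^2W_j>0\text{ on }\p D_j\text{ from inside }D_j.
\end{equation}
Indeed, outside $B_1$ we can satisfy \eqref{eq:shape} with functions equal to $\operatorname{dist}(\cdot,\p D_j)^2$ in $D_j$ near $\p D_j$. We glue these to $U$ by a partition of unity in $B_2\setminus B_{3/2}$.

\emph{Step 2.} We modify $W$ outside $B_1$, keeping \eqref{eq:shape}, so that $(LW)_i$ is smooth in $D_i$ for every $i$. Fix $\theta$ and let $P=\{i\colon\theta\in I_i\}$. In tubular coordinates $(y,t)$ around $\Sigma_\theta$, the operator $L_{PP}$ is the sum of $-L_{PP}(\nu(y))\p_t^2$ and of terms with at most one $t$-derivative, and the matrix $L_{PP}(\nu(y))$ is invertible. Hence we can determine recursively a formal series $\sum_{k\geq2}z_k(y)t^k$, with values in $\R^P$, whose image under $L_{PP}$ cancels the jump of the Taylor series of $(LW)_P$ across $\Sigma_\theta$. The coefficients $z_k$ are smooth. They vanish for $y\in B_{3/2}$, where $(LW)_P=0$ near $\Sigma_\theta$.

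By Borel's lemma there is a smooth map on $\{t\geq0\}$ with this Taylor series and with support in an arbitrarily thin neighbourhood of $\Sigma_\theta\setminus B_{3/2}$. Cutting it off further in $t$, we can make its supremum as small as we wish. We extend it by zero to $\{t<0\}$ and add it to $W_P$. The result is still $C^1$ and satisfies \eqref{eq:shape}, and $(LW)_P$ is now smooth across $\Sigma_\theta$. We do this for each $\theta$, in disjoint neighbourhoods.

\emph{Step 3.} The restriction of $(LW)_j$ to $D_j$ is smooth up to $\p D_j$ and vanishes in $B_1$. Extend it to $f_j\in C^\infty(\R^n)$ with $f_j=0$ in $B_{1/2}$. Then $(LW-f)_j$ vanishes in $D_j$, and it is non-negative in $B_{1/2}$ by \eqref{eq:U}. We claim that it has a positive limit on $\p D_j$ from outside $D_j$.

Let $\theta\in\p I_j$ and let $P$ be as in Step 2. Since $W$ is $C^1$, on entering $D_j$ through $\Sigma_\theta$ the Hessian $\D^2W$ jumps by $v\otimes\nu\otimes\nu$ for some $v\in\R^N$, and $LW$ jumps by $-L(\nu)v$. By \eqref{eq:shape}, $v_j>0$ and $v_i=0$ for $i\notin P\cup\{j\}$. By Step 2, $(L(\nu)v)_P=0$. Hence
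\[
v_j\,(L(\nu)v)_j=v\cdot L(\nu)v>0.
\]
So $(LW)_j$ drops on entering $D_j$, which is the claim.

Consequently, $B_5\cap\{(LW-f)_j<0\}$ is relatively compact in $\R^n\setminus\overline{D_j}$, and $(LW-f)_j$ is bounded on this set. Subtracting from $f_j$ a large multiple of a cut-off function supported in $\R^n\setminus\overline{D_j}$, we obtain \eqref{eq:block} in $B_5$.

Finally, let $\zeta\in C_c^\infty(B_5)$ be non-negative and equal to $1$ in $B_4$. We replace $W$ by $\zeta W$ and $f$ by $\zeta f+L(\zeta W)-\zeta LW$. The latter is smooth because $W$ is smooth outside $B_3$, and $LW-f$ is merely multiplied by $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
Since $E$ is compact with empty interior, for all large $i$ there is a finite subset of $\Omega\setminus E$ at Hausdorff distance less than $1/i$ from $E$. Let $(x_k)$ enumerate the union of these sets without repetition. Its set of accumulation points is exactly $E$. We can therefore choose pairwise disjoint balls $B_{5r_k}(x_k)$ inside a compact subset of $\Omega$. With $W$ and $f$ from Lemma \ref{lem:cutoff}, put
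\[
v=\sum_k\e_kW\Big(\frac{\cdot-x_k}{r_k}\Big),\qquad\tilde f=\sum_k\frac{\e_k}{r_k^2}\,f\Big(\frac{\cdot-x_k}{r_k}\Big).
\]
Here $\e_k>0$ is so small that the $k$-th terms have norm at most $2^{-k}$ in $W^{2,2}$ and in $C^k$, respectively. Then $v\in W^{2,2}$ has compact support in $\Omega$, and $\tilde f\in C_c^\infty(\Omega,\R^N)$. As the balls are disjoint, \eqref{eq:block} gives
\[
v\geq0,\qquad Lv-\tilde f\geq0,\qquad(Lv-\tilde f)\cdot v=0.
\]
Let $\psi\in C^\infty(\overline\Omega,\R^N)$ solve $L\psi=-\tilde f$ in $\Omega$ with $\psi=0$ on $\p\Omega$. Then $u=\psi+v$ vanishes on $\p\Omega$ and satisfies \eqref{eq:complementarity}. By Lemma \ref{lem:complementarity} it is the minimiser of \eqref{P}. In $B_{r_k}(x_k)$ we have $u=\psi+\e_kr_k^{-\gamma}U(\cdot-x_k)$, as required.
\end{proof}

\begin{remark}\label{rem:penalty}
Take the data of Theorem \ref{thm:partial} with $E\neq\emptyset$, and let $\kappa>0$. Suppose that the minimiser in $W^{1,2}_0(\Omega,\R^N)$ of
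\[
v\mapsto\int_\Omega F(\D v)+\kappa|(\psi-v)_+|\dd x
\]
satisfies $v\geq\psi$. Then it equals $u$. Since the penalty is $\kappa$-Lipschitz in $v$, it follows that $|Lu|\leq\kappa$. This is false, as $LU$ is non-zero and homogeneous of negative degree. So the exactness of the $L^1$-penalisation stated in \cite[Section 3]{Koch} does not hold for general coupled integrands. The argument given there uses that $\max\{v,\psi\}=\psi$ wherever the constraint is violated, which for $N>1$ is true only in the violating components. Our examples have $p=q=2$ and do not contradict the $W^{1,q}$-regularity asserted in \cite{Koch}.
\end{remark}

\section{Proof of Proposition \ref{prop:regularity}}\label{sec:regularity}
We write $v=u-\psi$, $f=-L\psi$ and $\mu=Lu$. By Lemma \ref{lem:complementarity}, $v\in W^{2,2}_{\rm loc}$ and
\[
Lv=f+\mu,\qquad v\geq0,\qquad\mu\geq0,\qquad\mu_jv_j=0.
\]
In particular, $\D v_j$ and $\D^2v_j$ vanish a.e. on $\{\mu_j\neq0\}$.

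\begin{proof}[Proof of part (i)]
Let $B_{4r}\Subset\Omega$, centred at the origin for convenience, and fix $\sigma\in(\frac{2n}{n+2},2)$. By the Sobolev--Poincar\'e inequality there is an affine map $\ell$ with
\[
\Big(\fint_{B_{4r}}\frac{|v-\ell|^2}{r^4}+\frac{|\D(v-\ell)|^2}{r^2}\dd x\Big)^{\frac12}\lesssim M:=\Big(\fint_{B_{4r}}|\D^2v|^\sigma\dd x\Big)^{\frac1\sigma}.
\]
We define $z\in\R^{N\times n}$ row by row. If $\ell_j(0)\geq2r|\D\ell_j|$, we set $z_j=\D\ell_j$. Then $r|z_j|\leq\ell_j$ in $B_r$. Otherwise we set $z_j=0$. In that case $\ell_j\leq-r|\D\ell_j|$ on a fixed proportion of $B_{4r}$, and since $v_j\geq0$ this forces $|\D\ell_j|\lesssim rM$. In both cases,
\begin{equation}\label{eq:z}
\fint_{B_r}|\D v_j-z_j|^2\dd x\lesssim r^2M^2,\qquad r|z_j|\mu_j\leq|v_j-\ell_j|\mu_j\quad\text{a.e. in }B_r.
\end{equation}

Let $\eta\in C_c^\infty(B_r)$ be a cut-off function with $\eta=1$ in $B_{r/2}$ and $|\D\eta|\lesssim1/r$. We multiply the equation by $-\operatorname{div}(\eta^2(\D v-z))\in L^2$ and integrate. By approximation, the left-hand side equals $\sum_k\int\A\D\p_kv\cdot\D\big(\eta^2(\p_kv-ze_k)\big)$. By \eqref{eq:z}, the term involving $\mu$ is
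\[
\sum_j\int\mu_j\,z_j\cdot\D(\eta^2)\dd x\lesssim r^{-2}\int\eta\,|\mu|\,|v-\ell|\dd x.
\]
Since $|\mu|\lesssim|\D^2v|+|f|$, Young's inequality and \eqref{eq:z} give
\[
\fint_{B_{r/2}}|\D^2v|^2\dd x\lesssim M^2+\|f\|_{L^\infty}^2.
\]
Thus for any constant $K\geq\|f\|_{L^\infty}$ the function $h=K+|\D^2v|$ satisfies a weak reverse H\"older inequality. Gehring's lemma \cite[Chapter 6]{Giusti} gives
\begin{equation}\label{eq:gehring}
\Big(\fint_{B_{r/2}(x)}h^{2+\e}\Big)^{\frac1{2+\e}}\lesssim\Phi(x,r):=\Big(\fint_{B_r(x)}h^2\Big)^{\frac12}\qquad\text{for }B_r(x)\Subset\Omega,
\end{equation}
where $\e>0$ and the implicit constant depend only on $n$, $N$ and $\A$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $B\Subset\Omega$ be a ball. We have to find a ball inside $B$ on which $v$ is smooth. Put $J(x)=\{j\colon v_j(x)=0\}$. Among the index sets $J$ with $|\{x\in B\colon J(x)=J\}|>0$, choose one that is minimal with respect to inclusion, and let $P$ be its complement. If $P=\emptyset$, then $v=0$ in $B$. Otherwise set
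\[
Z=\{x\in B\colon v_i(x)=0\text{ for some }i\in P\}.
\]
By minimality, $J(x)=J$ a.e. in $B\setminus Z$. Almost everywhere on this set we therefore have $v_J=0$, $\D^2v_J=0$ and $\mu_P=0$, and so
\[
L'v:=(L_{PP}v_P,-\Delta v_J)=(f_P,0).
\]
The operator $L'$ is strongly elliptic with constant coefficients, and $f$ is smooth. Hence it suffices to find a ball in $B$ that meets $Z$ in a null set.

We have $|L'v|\lesssim h\mathbf 1_Z+\|f\|_{L^\infty}$ in $B$. For $B_r(x)\subset B$ and $\tau\in(0,\frac14)$, the interior estimates for $L'$ give
\[
\fint_{B_{\tau r}(x)}|\D^2v|^2\lesssim\fint_{B_{r/2}(x)}|\D^2v|^2+\tau^{-n}\fint_{B_{r/2}(x)}|L'v|^2.
\]
Take $K=\tau^{-n/2}\|f\|_{L^\infty}$ and write $\Theta(x,r)=|Z\cap B_r(x)|/|B_r|$. By H\"older's inequality and \eqref{eq:gehring},
\[
\Phi(x,\tau r)\leq C_0\big(1+\tau^{-\frac n2}\Theta(x,r)^\delta\big)\Phi(x,r),\qquad\delta=\tfrac12-\tfrac1{2+\e},
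\]
with $C_0$ independent of $\tau$. Fix $\tau$ with $2C_0\leq\tau^{-1/2}$, and then $\Theta_0\in(0,1)$ with $\Theta_0^\delta\leq\tau^{n/2}$. We obtain
\begin{equation}\label{eq:step}
\Theta(x,r)\leq\Theta_0\quad\Longrightarrow\quad\Phi(x,\tau r)\leq\tau^{-\frac12}\Phi(x,r).
\end{equation}

Let $x_0\in B$ be a Lebesgue point of $v$, $\D v$ and $h^2$ with $J(x_0)=J$, and put $c=\min_{i\in P}v_i(x_0)>0$. There is $M$ such that $\Phi(x,r)+\fint_{B_r(x)}|\D v|\leq M$ for all small $r$ and all $x\in B_r(x_0)$. Write $r_k=\tau^kr$. We claim that if $r$ is small enough, then
\begin{equation}\label{eq:density}
\Theta(x,r_k)\leq\Theta_0\qquad\text{for all }k\geq0\text{ and }x\in B_r(x_0).
\end{equation}
Suppose this holds for all indices less than $k$. By \eqref{eq:step}, $\Phi(x,r_i)\leq M\tau^{-i/2}$ for $i\leq k$. For any Sobolev map $w$, Poincar\'e's inequality gives
\[
\fint_{B_{r_{i+1}}(x)}|w|\leq\fint_{B_{r_i}(x)}|w|+C_\tau r_i\fint_{B_{r_i}(x)}|\D w|.
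\]
Summing this with $w=\D v$ shows that $\fint_{B_{r_i}(x)}|\D v|\leq CM$ for $i\leq k$. Summing it with $w=v-v(x_0)$, and using that $|w|\geq c$ on $Z$, we find
\[
c\,\Theta(x,r_k)\leq\fint_{B_{r_k}(x)}|v-v(x_0)|\leq2^n\fint_{B_{2r}(x_0)}|v-v(x_0)|+CMr.
\]
Here $C$ does not depend on $k$, $x$ or $r$. The right-hand side tends to zero with $r$, which proves \eqref{eq:density}. Hence $Z$ has no point of density one in $B_r(x_0)$, and so $|Z\cap B_r(x_0)|=0$.
\end{proof}

\end{document}
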